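\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vac}[1]{\textbf{vac~#1}}
\newcommand{\curl}{\mathrm{curl}\,}

\title{\textbf{Decay channels for type IIB AdS$_3$ flux vacua\\ with open strings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decay channels are identified for the non-supersymmetric AdS$_3$ flux vacua of type IIB orientifolds with O$5$/D$5$ sources. Of the twelve families with stabilised closed-string moduli in the classification of Arboleya, Guarino, Morittu and Sudano, eleven admit superextremal probe D-brane domain walls. For nine of them the charge-to-tension ratio lies between $4/3$ and $\sqrt2$. The instability follows from a sum rule that holds for any distribution of the sources along the long circle of the internal space. It also affects the skew-whiffed partners of the scale-separated nilmanifold vacua. In addition, the open-string scalar spectrum of the two unmagnetised vacua is obtained along the Coulomb branch, for any gauge group and at all Kaluza--Klein levels. One of them develops tachyons with masses down to $m^2L^2=-2$. The other one, which is the twelfth family, passes both tests marginally.
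\end{abstract}

\tableofcontents

\section{Motivation}

Non-supersymmetric AdS vacua of string theory are conjectured to be unstable \cite{OV,FK}. Two mechanisms have been proposed. The first is the nucleation of a domain wall whose charge exceeds its tension \cite{BT,MMS}. The second is a violation of the Breitenlohner--Freedman (BF) bound \cite{BF} by open strings living on spacetime-filling branes \cite{DD,DDV}. Vacua with scale separation are a demanding test for both, because their simplest domain walls tend to be exactly extremal. This happens in massive type IIA, in four \cite{NT} and in three \cite{AMVW} dimensions. Superextremal walls have been found in some four-dimensional branches \cite{MPQ,MQZ}, whereas the fate of others is still under discussion \cite{Menet}.

Here we are concerned with the type IIB AdS$_3$ vacua of \cite{AGM1,AGM2}. Arboleya, Guarino, Morittu and Sudano \cite{AGMS} coupled them to the open strings on the D$5$-branes. They found no mode below the BF bound, and they discovered new vacua supported by the worldvolume gauge fields. Twelve of their families stabilise the closed-string moduli, and all twelve break supersymmetry. In the labelling of \cite{AGMS}, which we keep, these are \vac{10,11}, \vac{30} to \vac{33}, and \vac{35} to \vac{40}. Finding a decay channel for the perturbatively stable vacua was left there as an open problem. We are not aware of a later solution, and recent work on these backgrounds \cite{AGRS} quotes the open-string instabilities as absent.

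We will show that all these families except \vac{11} contain a superextremal wall. The most efficient wall we find is a D$7$-brane that wraps six internal directions and carries a magnetic field of order one in string units. Its charge-to-tension ratio is
\begin{equation}
\label{intro}
\varrho=\frac{4}{\sqrt{8+(1-y)^3}}\ ,
\end{equation}
where $y\in[-1,1]$ is the ratio of the $F_{(7)}$ flux to the unconstrained $F_{(3)}$ flux in an orthonormal frame. Nucleation occurs for $\varrho>1$, and so for every $y\neq-1$. Since one internal circle is as long as the AdS$_3$ radius, smearing the sources along it is questionable. We therefore derive the instability for an \emph{arbitrary} distribution of sources along that circle. The same argument applies to the non-supersymmetric partners of the vacua of \cite{VH,AGRS}, including those in which all seven internal radii are parametrically small. We will also show that open strings do destabilise \vac{10} once the D$5$-branes are moved onto a suitable part of their Coulomb branch.

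Several ingredients are borrowed. Walls with large worldvolume flux were used to destabilise AdS$_4$ vacua by Marchesano, Quirant and Zatti \cite{MQZ}, and this is the closest precedent for our mechanism. The role of the sign of a product of four charges, and the factor $\sqrt2$, have a counterpart in the D$0$--D$6$ description of non-BPS black holes \cite{GLS}. Integrated field equations are used as in \cite{GKL}, and calibrations as in \cite{GMT,MT1}.

The plan is the following. Section~\ref{sec:setup} introduces the backgrounds and their domain walls. Section~\ref{sec:sum} derives the sum rules and the general instability criterion, which Section~\ref{sec:vacua} applies to the vacua of \cite{AGMS}. Section~\ref{sec:coulomb} contains the open-string spectrum. Section~\ref{sec:scale} discusses scale separation and the validity of the probe approximation, and Section~\ref{sec:conclusions} concludes. An elementary inequality is proved in the appendix.

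\section{Type IIB backgrounds with O$5$/D$5$ sources}
\label{sec:setup}

We work in string frame and set $2\pi\sqrt{\alpha'}=1$, so that the coefficient of the bulk action and all D-brane tensions equal $2\pi$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and $\Lambda=0,1,2,3$.

\subsection{Torus bundles over a circle}

Let the internal space be a bundle with fibre $T_1^2\times T_2^2\times T_3^2$ over a circle with coordinate $z$, and with monodromy in $\mathrm{SL}(2,\mathbb{Z})^3$. The metric is
\begin{equation}
\label{metric}
ds_{10}^2=e^{2A}\,ds^2_{\mathrm{AdS}_3}+\nu^2\,dz^2+\sum_i t_i\,d\hat s^2(U_i)\ ,
\end{equation}
where AdS$_3$ has radius $L$ and $d\hat s^2(U_i)$ is the flat metric of unit area and complex structure $U_i$. The functions $A$, $\nu$, $t_i$, $U_i$ and the dilaton $\Phi$ may depend on $z$. The area forms $\upsilon_i$ of the three tori, normalised to unit period, are globally defined. We take $B_{(2)}=F_{(1)}=F_{(5)}=0$ and an internal RR flux
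\begin{equation}
\label{flux}
F=F_{(3)}+F_{(7)}=dz\wedge\Big(h_0(z)\,\upsilon_1\wedge\upsilon_2\wedge\upsilon_3+\sum_i h_i(z)\,\upsilon_i\Big)+\chi(z)\ .
\end{equation}
Here $\chi(z)$ is a constant three-form on the fibre with one leg along each torus. The relative sign of $F_{(3)}$ and $F_{(7)}$ will be important. It is fixed by the democratic Bianchi identity, in which a D-brane with Poincar\'e dual $\delta_{\rm D}$ and worldvolume flux $\cF$ enters as
\begin{equation}
\label{bianchi}
dF=-\,\delta_{\rm D}\wedge e^{\cF}\ .
\end{equation}

The O$5$/D$5$ sources fill AdS$_3$ and extend along one direction of each torus. They are smeared over the fibre, but their distribution in $z$ is arbitrary and may consist of delta functions. Several orientations may be present. The D$5$-branes may carry a traceless Yang--Mills field strength along their internal directions, abelian or not, in which case we call them \emph{magnetised}. The Chern--Simons form of this gauge field is included in $h_0$. We assume that the metric and the dilaton are finite, continuous and piecewise smooth.

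\subsection{The reduced action}

In terms of $e^{W}\equiv e^{3A-2\Phi}\,t_1t_2t_3$, the type IIB action reduces to $2\pi\,\mathrm{Vol}(\mathrm{AdS}_3)\oint dz\,\mathcal{L}$ with
\begin{equation}
\label{lag}
\begin{aligned}
\mathcal{L}={}&\frac{e^W}{\nu}\Big[W'^2-3A'^2-\frac12\sum_i(\log t_i)'^2-\frac12\sum_i\frac{|U_i'|^2}{(\mathrm{Im}\,U_i)^2}\Big]-\frac{6\,\nu\,e^{W-2A}}{L^2}\\
&-\frac{e^{3A}\,t_1t_2t_3}{2\nu}\Big[\frac{h_0^2}{(t_1t_2t_3)^2}+\sum_i\frac{h_i^2}{t_i^2}\Big]-\frac{\nu\,e^{3A}}{2}\,|\chi|_U^2-e^{\frac{W+3A}{2}}\Big[\mathcal{T}+\sum_i\frac{\mathcal{B}_i}{t_jt_k}\Big]\ .
\end{aligned}
\end{equation}
The norm $|\chi|_U$ is taken with the unit-area metrics: the areas cancel between the measure and the three inverse metrics. The last term comes from the DBI action, expanded to quadratic order in the field strength as in \cite{AGMS}. Its prefactor is $e^{3A-\Phi}\sqrt{t_1t_2t_3}$. The density $\mathcal{T}(z,U)$ is the net tension of the sources and can have either sign. The density $\mathcal{B}_i(z,U)\geq0$ is proportional to $\mathrm{Tr}\,\cF_{jk}^2$. Neither depends on $A$, $W$, $\nu$ or $t_i$.

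Any ten-dimensional solution of the above form makes \eqref{lag} stationary. After varying we will set $\nu=1$ and use the dressed quantities
\begin{equation}
\sF_0=\frac{e^\Phi h_0}{t_1t_2t_3}\ ,\qquad \sF_i=\frac{e^\Phi h_i}{t_i}\ ,\qquad \sB_i^2=2\,e^{\frac{3A-W}{2}}\,\frac{\mathcal{B}_i}{t_jt_k}\ .
\end{equation}
The RR equations of motion $d(e^{3A}\star_7F)=0$ state that the four quantities
\begin{equation}
\label{q}
q_0=\frac{e^{3A}\,h_0}{t_1t_2t_3}\ ,\qquad q_i=\frac{e^{3A}\,t_jt_k\,h_i}{t_i}
\end{equation}
are independent of $z$. In particular, $q_\Lambda$ has the sign of the total flux $\oint h_\Lambda\,dz$. The sign of the product $q_0q_1q_2q_3$ does not depend on the orientations chosen for the circle and the tori.

\subsection{Domain walls}

Consider a probe brane at fixed $z$ that forms a string in AdS$_3$. Let $2\pi T$ be its tension and $2\pi Q$ the jump in energy density across it, both measured with $ds^2_{\mathrm{AdS}_3}$. We define
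\begin{equation}
\varrho=\frac{Q\,L}{2\,T}\ .
\end{equation}
Replacing the brane by its antibrane reverses the sign of $\varrho$.

\subsubsection*{Tensions and charges}

The tension follows from the DBI action. The charge follows from the WZ term or, equivalently, from the first-order change of the flux energy,
\begin{equation}
\label{Qdef}
Q=\int e^{3A}\,\langle F,\Delta F\rangle\,\mathrm{vol}_7\ ,
\end{equation}
where $\Delta F$ is the jump dictated by \eqref{bianchi}. A D$1$-brane, and a D$5$-brane on $T_j^2\times T^2_k$, have
\begin{equation}
\label{D1D5}
T_0=e^{2A-\Phi}\ ,\qquad T_i=T_0\,t_jt_k\ ,\qquad \varrho_\Lambda=\frac{q_\Lambda L}{2\,T_\Lambda}=\frac{L}{2}\,e^{A}\,\sF_\Lambda\ .
\end{equation}

Next take a D$7$-brane that wraps the whole fibre and carries the flux $\cF=\sum_i n_i\,\upsilon_i$ with $n_i\in\mathbb{Z}$. Then $\Delta F=\delta(z-z_0)\,dz\wedge e^{\cF}$ up to an overall sign, and
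\begin{equation}
\label{D7}
T=T_0\prod_i\sqrt{t_i^2+n_i^2}\ ,\qquad Q=q_0\,n_1n_2n_3+\sum_i q_i\,n_i\ .
\end{equation}
Writing $\tan\vartheta_i=n_i/t_i$, $s_i=\sin\vartheta_i$ and $c_i=\cos\vartheta_i$, one obtains
\begin{equation}
\label{ratio}
\varrho=\varrho_0\,s_1s_2s_3+\varrho_1\,s_1c_2c_3+\varrho_2\,c_1s_2c_3+\varrho_3\,c_1c_2s_3\ .
\end{equation}
The walls in \eqref{D1D5} correspond to the limiting values $\vartheta_i\in\{0,\frac\pi2\}$. The allowed angles are spaced by at most $1/t_i$, so flux quantisation lowers the maximum of \eqref{ratio} only by $\mathcal{O}(t_i^{-2})$.

There is no Freed--Witten obstruction because $H_{(3)}=0$. The jump $\Delta F$ is a closed form, so the tadpole conditions are unchanged. In an orientifold or orbifold the images of the wall must be added. They have the same $|\varrho|$ and lower the energy by the same amount, because the background is invariant.

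\subsubsection*{The bounce}

A spherical wall of geodesic radius $Lr$ in Euclidean AdS$_3$ has the action \cite{BT,MMS}
\begin{equation}
S=8\pi^2L^2\,T\,\big[\sinh^2r-\varrho\,(\sinh r\cosh r-r)\big]\ .
\end{equation}
For $\varrho>1$ it has a maximum at $\tanh r=1/\varrho$, where
\begin{equation}
\label{bounce}
S_{\rm b}=8\pi^2L^2\,T\,\Big[\varrho\ \mathrm{artanh}\frac1\varrho-1\Big]\ .
\end{equation}
Since $Q$ does not depend on $z$, the wall can rest at the minimum of $T(z)$, which is also where $\varrho$ is largest. The remaining worldvolume equations are then satisfied. The DBI term does not source the other fields, by translation invariance along the fibre. The WZ term does not either: the ten-dimensional RR field strengths have zero or three legs along AdS$_3$ and the wall has two, so they only exert a radial force. A wall with $\varrho>1$ therefore gives a bounce of finite action, whose Lorentzian continuation expands to the boundary.

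\section{Sum rules and superextremal walls}
\label{sec:sum}

\subsection{Field equations for the wall tensions}

The functions $\mathcal{T}$ and $\chi$ carry all the information on where the sources are. We now isolate four field equations in which they do not appear. Let $\Box f\equiv e^{-W}(e^Wf')'$. Varying $\log t_i$ at fixed $A$, $W$, $\nu$ and $U$ gives
\begin{equation}
\label{eqt}
\Box\log t_i=\tfrac12\big(\sF_j^2+\sF_k^2-\sF_i^2-\sF_0^2-\sB_j^2-\sB_k^2\big)\ .
\end{equation}
The fourth equation comes from the variation
\begin{equation}
\label{var}
\delta A=\epsilon(z)\ ,\qquad \delta W=-3\,\epsilon(z)\ ,\qquad\delta\log\nu=-3\,\epsilon(z)\ ,
\end{equation}
which leaves $e^W/\nu$, $\nu e^{3A}$ and $W+3A$ invariant. Only three pieces of \eqref{lag} change. The kinetic terms of $W$ and $A$ give $6\,\epsilon\,e^W\Box(W+A)$ after an integration by parts. The curvature term gives $48\,\epsilon\,e^{W-2A}/L^2$, and the terms in $h_\Lambda$ give $-3\,\epsilon\,e^W\sum_\Lambda\sF_\Lambda^2$. Hence
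\begin{equation}
\label{eqW}
\Box(W+A)=\frac12\sum_\Lambda\sF_\Lambda^2-\frac{8\,e^{-2A}}{L^2}\ .
\end{equation}
Using $\log T_0=\frac12(W+A)-\frac12\sum_i\log t_i$ and $T_i=T_0\,t_jt_k$, equations \eqref{eqt} and \eqref{eqW} combine into
\begin{equation}
\label{master}
\Box\log T_0=\frac{4e^{-2A}}{L^2}\big(\varrho_0^2-1\big)+\frac12\sum_i\sB_i^2\ ,\qquad
\Box\log T_i=\frac{4e^{-2A}}{L^2}\big(\varrho_i^2-1\big)-\frac12\,\sB_i^2\ .
\end{equation}

The tensions are single-valued on the circle. Let $\langle\cdots\rangle$ denote the average over $z$ with the positive weight $e^{W-2A}$. Multiplying \eqref{master} by $e^W$ and integrating, we arrive at the sum rules
\begin{equation}
\label{sum}
\langle\varrho_i^2\rangle=1+\beta_i\ ,\qquad\langle\varrho_0^2\rangle=1-\sum_i\beta_i\ ,\qquad\textrm{with}\qquad\beta_i=\frac{L^2}{8}\,\langle e^{2A}\sB_i^2\rangle\geq0\ .
\end{equation}
Their sum is
\begin{equation}
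\label{total}
\big\langle\varrho_0^2+\varrho_1^2+\varrho_2^2+\varrho_3^2\big\rangle=4\ .
\end{equation}
This last relation is the integral of \eqref{eqW} alone. It does not rely on the quadratic expansion of the DBI action, since \eqref{var} leaves invariant any source term given by $e^{3A-\Phi}$ times a function of the fibre metric.

\subsection{The instability criterion}

Suppose first that $q_0q_1q_2q_3\geq0$. Reversing $n_i$ flips the terms with $\varrho_0$ and $\varrho_i$ in \eqref{ratio}, and passing to the antibrane flips all four. The four terms can therefore be made non-negative simultaneously. The inequality of Appendix~\ref{app} then gives, at every $z$,
\begin{equation}
\max_{\vartheta}\ \varrho\ \geq\ \tfrac23\sqrt{\varrho_0^2+\varrho_1^2+\varrho_2^2+\varrho_3^2}\ .
\end{equation}
By \eqref{total} there is a point on the circle where the right-hand side is at least $4/3$. We choose the integers $n_i$ at that point. Moving the wall to the minimum of its tension can only increase $\varrho$.

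Suppose instead that the D$5$-branes are magnetised. Then $\beta_i>0$ for some $i$, and \eqref{sum} forces $\varrho_i^2>1$ somewhere. Finally, without magnetisation one has $\langle\varrho_\Lambda^2\rangle=1$ for each $\Lambda$. Either $T_\Lambda$ is constant and $\varrho_\Lambda^2=1$ everywhere, or $\varrho_\Lambda^2>1$ at the minimum of $T_\Lambda$.

Altogether, every solution of the form \eqref{metric}--\eqref{flux} obeys the following, whatever the distribution of sources along the circle:
\begin{itemize}
\item[$i)$] If $q_0q_1q_2q_3\geq0$, there is a wall with $\varrho\geq\frac43-\mathcal{O}(t_i^{-2})$.
\item[$ii)$] If the D$5$-branes are magnetised, there is a D$5$-brane wall with $\varrho>1$.
\item[$iii)$] If they are unmagnetised and some $T_\Lambda$ is not constant, the corresponding D$1$- or D$5$-brane wall has $\varrho>1$.
\end{itemize}
The only solutions that escape are unmagnetised, have four constant tensions $T_\Lambda$, and satisfy $q_0q_1q_2q_3<0$.

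For an unmagnetised solution with constant tensions and $q_0q_1q_2q_3>0$, all four $|\varrho_\Lambda|$ equal one. Taking $|n_i|\simeq t_i$ makes each term in \eqref{ratio} equal to $2^{-3/2}$, and so
\begin{equation}
\label{root2}
\varrho=\sqrt2-\mathcal{O}(t_i^{-2})\ .
\end{equation}
The D$1$- and D$5$-brane walls are then exactly extremal, although the vacuum is unstable.

\section{Decay of the AdS$_3$ flux vacua}
\label{sec:vacua}

\subsection{Matching with the Scherk--Schwarz reduction}

In the twelve families of \cite{AGMS} the only non-zero metric fluxes are $\omega_2$ and $\omega_3$. Let $e^i\propto\eta^{2i}$ and $\hat e^{i}\propto\eta^{2i-1}$ be orthonormal one-forms along and transverse to the D$5$-branes, where $\eta^m$ is the basis of \cite{AGMS}, and let $dz\propto\eta^7$. Then
\begin{equation}
\label{structure}
de^i=-w_2\,dz\wedge\hat e^i\ ,\qquad d\hat e^i=w_3\,dz\wedge e^i\ ,
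\end{equation}
with $w_{2,3}$ the metric fluxes in this frame. Each $e^i\wedge\hat e^i$ is closed and equals $t_i\upsilon_i$ with constant $t_i$. Assuming, as is implicit in \cite{AGMS}, a lattice that makes the space compact, this is a torus bundle of the type \eqref{metric} with $A=0$. With $J=\sum_ie^i\wedge\hat e^i$, the RR fluxes of \cite{AGMS} read
\begin{equation}
\label{SSflux}
g_s\,F=dz\wedge\Big(\sF_{32}\,J+\sF_7\,\frac{J^3}{6}\Big)-\sF_{31}\,e^1\wedge e^2\wedge e^3+\sF_{33}\sum_ie^i\wedge\hat e^j\wedge\hat e^k\ ,
\end{equation}
so that $\sF_i=\sF_{32}$ and $\sF_0=\sF_7$.

The tables of \cite{AGMS} use a scaling symmetry to set all radii and $g_s$ to one. Their entries $\omega_{2,3}$ and $f_{31,32,33}$ are thus our $w_{2,3}$ and $\sF_{31,32,33}$. In terms of their gauge-field modulus $\alpha$, magnetic flux $\mathfrak{f}$ and structure constant $\mathfrak{g}$,
\begin{equation}
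\sF_7=f_7-3\,\mathfrak{f}\,\alpha-\mathfrak{g}\,\alpha^3\ ,\qquad \sB_i=\sB=\mathfrak{f}+\mathfrak{g}\,\alpha^2\ .
\end{equation}
For constant tensions, \eqref{master} becomes
\begin{equation}
\label{smeared}
\sF_{32}^2=\sF_7^2+2\,\sB^2\ ,\qquad\frac{4}{L^2}=\sF_7^2+\frac32\,\sB^2\ .
\end{equation}
The first relation can be checked directly on the fluxes in Table~\ref{tab:vacua}. The second agrees with the vacuum energy $V=-2/L^2$ of the reduced potential of \cite{AGMS},\footnote{The vacuum energies quoted in Section~4 of \cite{AGMS} are normalised with an extra factor of $1/16$. We use the normalisation of the ten-dimensional reduction throughout.}
\begin{equation}
V=\tfrac32(w_2-w_3)^2+\tfrac12\big(\sF_{31}^2+3\sF_{32}^2+3\sF_{33}^2+\sF_7^2\big)+3\,w_2\,\sF_{33}+\tfrac32\,\sB^2\ .
\end{equation}

Setting $y=\sF_7/\sF_{32}$, equation \eqref{smeared} gives $|y|\leq1$ and
\begin{equation}
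\label{D5ratio}
|\varrho_i|=\frac{2}{\sqrt{3+y^2}}\ ,\qquad\varrho_0=y\,\varrho_i\ .
\end{equation}
For three equal angles with sine $s$, the ratio \eqref{ratio} is $|\varrho_i|\,[\,3s-(3-y)s^3\,]$. Its maximum lies at $s^2=1/(3-y)$ and equals
\begin{equation}
\label{D7ratio}
\varrho_{\rm D7}=\frac{4}{\sqrt{(3-y)(3+y^2)}}=\frac{4}{\sqrt{8+(1-y)^3}}\ ,
\end{equation}
as announced in \eqref{intro}. It increases from $1$ at $y=-1$, through $4/3$ at $y=0$, to $\sqrt2$ at $y=1$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
ID & $\sF_{32}$ & $\sF_7$ & $\sB$ & $y$ & $\varrho_{\rm D5}=|\varrho_i|$ & $\varrho_{\rm D7}$\\
\hline\hline
\vac{10} & $\pm\kappa$ & $\pm\kappa$ & $0$ & $1$ & $1$ & $\sqrt2$\\
\hline
\vac{11} & $\pm\kappa$ & $\mp\kappa$ & $0$ & $-1$ & $1$ & $1$\\
\hline
\vac{30,31} & $\mathfrak{g}\alpha\sqrt{4+2\alpha^2}$ & $2\mathfrak{g}\alpha$ & $\mathfrak{g}\alpha^2$ & $\sqrt{\frac{2}{2+\alpha^2}}$ & $\sqrt{\frac{8+4\alpha^2}{8+3\alpha^2}}$ & $(\frac43,\sqrt2)$\\
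\hline
\vac{32,33} & $-\mathfrak{g}\alpha\sqrt{4+2\alpha^2}$ & $2\mathfrak{g}\alpha$ & $\mathfrak{g}\alpha^2$ & $-\sqrt{\frac{2}{2+\alpha^2}}$ & $\sqrt{\frac{8+4\alpha^2}{8+3\alpha^2}}$ & $(1,\frac43)$\\
\hline
\vac{35} to \textbf{40} & $\pm\sqrt2\,\mathfrak{f}$ & $0$ & $\mathfrak{f}$ & $0$ & $\frac{2}{\sqrt3}$ & $\frac43$\\
\hline
\end{tabular}
\caption{Fluxes of the vacua of \cite{AGMS} with stabilised closed-string moduli, and the ratios \eqref{D5ratio} and \eqref{D7ratio} of their walls. The intervals are swept out as $\alpha\neq0$ varies.}
\label{tab:vacua}
\end{table}

\subsection{Vacua with unmagnetised D$5$-branes}

The solutions \vac{10} and \vac{11} share the values
\begin{equation}
\label{vac1011}
w_2=2\kappa\ ,\qquad w_3=\kappa\ ,\qquad \sF_{31}=-\sF_{33}=\kappa\ ,\qquad|\sF_{32}|=|\sF_7|=|\kappa|=2/L\ ,
\end{equation}
and differ only in the sign $y=\pm1$.

For \vac{10}, a D$7$-brane with $\cF=\pm J$ has $\varrho=\sqrt2$. The bounce has $\sinh r=1$ and action
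\begin{equation}
S_{\rm b}=16\sqrt2\,\pi^2\,\big[\sqrt2\,\log(1+\sqrt2)-1\big]\,\frac{L^2\,t_1t_2t_3}{g_s}\ .
\end{equation}
This decay involves no spacetime-filling D$5$-branes. The sign of $q_0q_1q_2q_3$ is fixed by the flux quanta, so statement $i)$ applies as well to any regular version of \vac{10} with the sources localised along the circle.

For \vac{11} the D$1$-, D$5$- and optimal D$7$-brane walls are all extremal. In fact no D-brane at fixed AdS$_3$ radius does better. Let it wrap any closed submanifold $\Sigma$ of the internal space, with any abelian flux $\cF$. From \eqref{Qdef} and \eqref{SSflux},
\begin{equation}
g_s\,Q=\int_\Sigma\Big(\sF_7+\sF_{32}\,\frac{J^2}{2}+dz\wedge\tilde\chi\Big)\wedge e^{\cF}\ ,
\end{equation}
where $\tilde\chi$ belongs to the four-dimensional space of SO$(3)$-invariant three-forms built from $e^i$ and $\hat e^i$. On this space \eqref{structure} gives $d=dz\wedge\mathcal{D}$. The operator $\mathcal{D}$ has eigenvalues $\pm\mathrm{i}\sqrt{w_2w_3}$ and $\pm3\mathrm{i}\sqrt{w_2w_3}$, and is invertible. Hence $dz\wedge\tilde\chi$ is exact and drops out. For $y=-1$ the rest is $\sF_7\,\mathrm{Re}\,e^{\mathrm{i}J}$. The generalised Wirtinger inequality \cite{MS} states that the top component of $\mathrm{Re}\,e^{\mathrm{i}J}\wedge e^{\cF}$ on $\Sigma$ is bounded in absolute value by $\sqrt{\det(g+\cF)}$. It applies here because $J$ is, pointwise, the restriction of a K\"ahler form in one more dimension. We conclude that $|\varrho|\leq1$.

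\subsection{Vacua with non-abelian or abelian magnetisation}

All the remaining families have $\sB\neq0$. An ordinary D$5$-brane on a four-torus is then already superextremal, in agreement with statement $ii)$. The gauge fields that create these vacua are thus also responsible for a decay channel. The D$7$-brane has a larger ratio, which is at least $4/3$ except in \vac{32,33}. The families \vac{35} to \vac{40} saturate the bound in statement $i)$ for the walls with equal angles.

For \vac{32,33} one has $\varrho_{\rm D7}=1+\frac{3}{32}\alpha^2+\mathcal{O}(\alpha^4)$. The wall is superextremal for every $\alpha\neq0$, but only slightly so when these vacua approach \vac{11}.

\section{Open strings along the Coulomb branch}
\label{sec:coulomb}

We now return to the perturbative stability of \vac{10,11}. The spectra of \cite{AGMS} refer either to an abelian gauge group or to vanishing open-string fields. For a non-abelian group there are also flat directions along which the fields take commuting values. Strings stretched between the separated branes then become massive, and we will compute their masses.

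\subsection{The worldvolume potential}

Consider a stack of D$5$-branes at $z=0$, with any compact gauge group. In flat coordinates $(x^i,\hat x^i)$ on the fibre, \eqref{structure} is solved by
\begin{equation}
e^i=\big(1-\tfrac12w_2w_3z^2\big)\,dx^i-w_2\,z\,d\hat x^i+\dots\ ,\qquad\hat e^i=d\hat x^i+w_3\,z\,dx^i+\dots\ ,
\end{equation}
to the order needed. We start from a single brane with gauge field $A_i(x)$, displaced to $\hat x^i=Y_i(x)$ and $z=Z(x)$. Factors of $2\pi\alpha'$ are suppressed. To second order, the DBI term contributes the energy density
\begin{equation}
\mathcal{U}_{\rm DBI}=\tfrac12|\curl A|^2+\tfrac12(\partial_iY_l)^2+\tfrac12(\partial_iZ)^2+(w_3-w_2)\,X\ ,\qquad X\equiv Z\,\partial_iY_i+\tfrac32\,w_3\,Z^2\ ,
\end{equation}
with repeated indices summed.

The WZ term follows from \eqref{bianchi} and \eqref{Qdef}. The brane is dual to
\begin{equation}
\delta_{\rm D5}=\delta^{(4)}\,d(z-Z)\wedge d(\hat x^1-Y_1)\wedge d(\hat x^2-Y_2)\wedge d(\hat x^3-Y_3)\ .
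\end{equation}
This orientation is the one in the tadpole condition of \cite{AGMS}, where $g_s\,dF_{(3)}=-3w_2\sF_{33}\,dz\wedge\hat e^1\wedge\hat e^2\wedge\hat e^3$ is proportional to $2N_{\rm O5}-N_{\rm D5}$. A displacement $\xi=\delta Z\,\partial_z+\delta Y_i\,\partial_{\hat x^i}$ changes $F_{(3)}$ by $\iota_\xi\delta_{\rm D5}$. Contracting with \eqref{SSflux} gives
\begin{equation}
\delta\,\mathcal{U}_{\rm WZ}=-\sF_{33}\,\delta Z\,(\partial_iY_i+3w_3Z)+\sF_{33}\,\delta Y_i\,\partial_iZ-\sF_{32}\,\delta Y\cdot\curl Y\ .
\end{equation}
The gauge field changes $F_{(7)}$ by $-\frac12\,\delta_{\rm D5}\wedge A\wedge dA$. Adding its contribution, we find
\begin{equation}
\mathcal{U}_{\rm WZ}=-\sF_{33}\,X-\tfrac12\,\sF_{32}\,Y\cdot\curl Y-\tfrac12\,\sF_7\,A\cdot\curl A\ .
\end{equation}
The total coefficient of $X$ is $w_3-w_2-\sF_{33}$, which vanishes for the fluxes \eqref{vac1011}. All zero modes are therefore massless, as found in \cite{AGMS}.

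At order $\alpha'^2$, the non-abelian action \cite{Myers} (see also \cite{MT2}) is obtained by making the derivatives covariant and adding the squared commutators of the scalars. The only other possible term is cubic in the transverse scalars. It is proportional to $H_{(3)}$ or $F_{(1)}$, and is absent here. Collecting the Lie-algebra-valued fields into $\phi_m=(A_i,Y_i,Z)$ and setting $\partial_m=(\partial_i,0,0)$, the potential is
\begin{equation}
\label{U}
\mathcal{U}=\tfrac14\,\big|\partial_m\phi_n-\partial_n\phi_m+[\phi_m,\phi_n]\big|^2-\tfrac12\,\mathcal{H}_{mnp}\,\big(\phi_m\,,\,\partial_n\phi_p+\tfrac13[\phi_n,\phi_p]\big)\ ,
\end{equation}
with
\begin{equation}
\mathcal{H}=\sF_7\,e^1\wedge e^2\wedge e^3+\sF_{32}\sum_ie^i\wedge\hat e^j\wedge\hat e^k\ .
\end{equation}
Here $(\cdot\,,\cdot)$ is the invariant inner product, and the kinetic term is $\frac12|D_\mu\phi_m|^2$.

As a check, take $A_i=\alpha\,\mathsf{t}_i$ and $Y_i=\psi\,\mathsf{t}_i$ with orthonormal generators obeying $[\mathsf{t}_i,\mathsf{t}_j]=\mathsf{t}_k$. Then
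\begin{equation}
\label{check}
\mathcal{U}=\tfrac32(\alpha^2+\psi^2)^2-\sF_7\,\alpha^3-3\,\sF_{32}\,\alpha\,\psi^2\ .
\end{equation}
This is the potential of \cite{AGMS} for $\mathfrak{g}=1$, up to the sixth-order terms that describe backreaction. In particular it confirms the relative sign of $\sF_7$ and $\sF_{32}$, and with it the distinction between \vac{10} and \vac{11}.

\subsection{The mass spectrum}

Constant values $\bar A_i$ and $\bar Y_i$ in a Cartan subalgebra describe flat Wilson lines and translations along the fibre. They solve the classical equations and leave the smeared closed-string background unchanged. Take a fluctuation with Kaluza--Klein momentum $p$ along the brane and root $\gamma$, allowing also $\gamma=0$. The background covariant derivative acts on it as $\mathrm{i}P_m$, where
\begin{equation}
P=(u,v,0)\ ,\qquad u_i=p_i+\gamma(\bar A_i)\ ,\qquad v_i=\gamma(\bar Y_i)\ .
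\end{equation}
For $P\neq0$ the component of the fluctuation along $P$ is absorbed by the three-dimensional vector. The six orthogonal components are scalars, and \eqref{U} gives them the mass matrix
\begin{equation}
M^2=|P|^2-\mathrm{i}\,K\ ,\qquad K_{mp}=\mathcal{H}_{mnp}\,P_n\ .
\end{equation}
Charged modes cannot mix with closed strings, which are neutral. For $\gamma=0$ the result refers to a fixed closed-string background. The real antisymmetric matrix $K$ annihilates $P$ and the direction $Z$. On the components $(a,b)$ along $(A,Y)$ it acts as
\begin{equation}
K(a,b)=\big(\,\sF_7\,u\times a+\sF_{32}\,v\times b\ ,\ \sF_{32}\,(v\times a+u\times b)\,\big)\ .
\end{equation}

\subsubsection*{Spectrum of \vac{10}}

For $\sF_7=\sF_{32}$, the matrix $K$ acts on $a\pm b$ as $\sF_7\,(u\pm v)\times$. Measuring $u$ and $v$ in units of $1/L$, and using $|\sF_7|=2/L$, the six masses are
\begin{equation}
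\label{spec10}
m^2L^2=\ |P|^2_{\,(2)}\ ,\qquad|P|^2\pm2\,|u+v|\ ,\qquad|P|^2\pm2\,|u-v|\ ,
\end{equation}
where a subscript denotes multiplicity. Since $2|P|^2=|u+v|^2+|u-v|^2$, the BF bound $m^2L^2\geq-1$ is violated precisely when
\begin{equation}
\label{region}
\big(|u+v|-2\big)^2+|u-v|^2<2\ ,
\end{equation}
or when the same inequality holds with $v\to-v$. The lowest mass is
\begin{equation}
m^2L^2=-2\qquad\textrm{at}\qquad u=\pm v\ ,\quad|u|=1\ .
\end{equation}
The unstable region is open, and it is reached with $p=0$, that is, by modes of the three-dimensional theory. It exists for every non-abelian group, including the SO$(3)$ of \cite{AGMS}. It corresponds to Wilson lines of order $1/L$ and brane separations of order $\alpha'/L$, where the Yang--Mills approximation is appropriate. Both must be turned on, since \eqref{spec10} respects the bound if $u$ or $v$ vanishes. A similar loss of stability along a closed-string moduli space is known from \cite{ELS}.

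\subsubsection*{Spectrum of \vac{11}}

For $\sF_7=-\sF_{32}$, the matrix $K$ sends $a+\mathrm{i}b$ to the complex conjugate of $\sF_7\,(u+\mathrm{i}v)\times(a+\mathrm{i}b)$. Its kernel in $\mathbb{C}^3$ is the complex line through $u+\mathrm{i}v$. On the orthogonal complement it multiplies lengths by $|\sF_7||P|$. Therefore
\begin{equation}
\label{spec11}
m^2L^2=\ |P|^2_{\,(2)}\ ,\qquad\big[\,(|P|\pm1)^2-1\,\big]_{(2)}\ .
\end{equation}
The BF bound holds for all $u$ and $v$, and is saturated at $|P|=1$. At the origin of the Coulomb branch $v=0$, and \eqref{spec10} coincides with \eqref{spec11}. There the stability found in \cite{AGMS} extends, for both vacua, to the entire tower of open-string scalars.

The same sign accounts for a feature of the spectra in \cite{AGMS}. The potential \eqref{check} has a critical point at $\alpha=\sF_7/2$ and $\psi=0$, where $\psi$ has mass $m^2L^2=2-4y$. For $y=1$ this point is the small-$\alpha$ limit of \vac{30,31}, and the mass is $-2$. For $y=-1$ it is the limit of \vac{32,33}, and the mass is $6$. Indeed, only the former were found to be tachyonic at small $\alpha$.

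\section{On scale separation and parametric control}
\label{sec:scale}

\subsection{Validity of the probe approximation}

Let $L_7$ be the length of the circle. The flux quanta are $\oint h_i\,dz=t_i\,\sF_i\,L_7/g_s$ and $\oint h_0\,dz=t_1t_2t_3\,\sF_0\,L_7/g_s$. The D$7$-brane changes them by $n_i\sim t_i$ and by $n_1n_2n_3$. In units of $1/L$, the dressed fluxes thus change by an amount of order
\begin{equation}
\varepsilon=\frac{g_s\,L}{L_7}\ .
\end{equation}
The same parameter measures the gravitational backreaction, because the three-dimensional Planck mass is of order $t_1t_2t_3L_7/g_s^2$ and $T\sim t_1t_2t_3/g_s$. The worldvolume field is constant, so the DBI action captures it to all orders. Derivative corrections are small at large radii. The decay is under parametric control when $\varepsilon\to0$ at large volume and weak coupling, with $\varrho-1$ fixed.

The vacua of \cite{AGMS} have $L_7\sim L$, so that $\varepsilon\sim g_s$. Table~\ref{tab:scalings} shows the scalings for the flux choices given there. The sources enter the field equations at order $1/L^2$, so localising them along the circle is expected to change the background by a relative amount $(L_7/L)^2\sim1$. The bound $\varrho\geq4/3$ is insensitive to this effect.

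There are two limitations. In the scale-separated example of \cite{AGMS} for \vac{32,33}, the parameter $\alpha$ scales as $N^{-7}$. Then $\varrho-1\sim N^{-14}$ is smaller than the corrections we neglect, and the instability is only a statement about the classical probe action. Secondly, the masses of Section~\ref{sec:coulomb} are tree-level values. The loop expansion on the D$5$-branes is governed by $g_sL/\mathrm{Vol}(T^3)\sim1/f_{31}$, with $f_{31}$ the flux quantum through their worldvolume, and it does not improve as $N$ grows.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Vacuum & $g_s$ & $t_i$ & $L$ & $L_7$ & $\varepsilon$ & $\varrho$ & $S_{\rm b}$\\
\hline\hline
\vac{10} & $N^{-2}$ & $N^3$ & $N^{13/2}$ & $N^{13/2}$ & $N^{-2}$ & $\sqrt2$ & $N^{24}$\\
\hline
\vac{35} to \textbf{40} & $N^{-1}$ & $N^4$ & $N^7$ & $N^7$ & $N^{-1}$ & $4/3$ & $N^{27}$\\
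\hline
Nilmanifold & $N^{-3/2}$ & $N$ & $N^{11/4}$ & $N^{9/4}$ & $N^{-1}$ & $\sqrt2$ & $N^{10}$\\
\hline
\end{tabular}
\caption{Large-$N$ scalings in string units. The first two rows use the flux choices in Section~4 of \cite{AGMS}, and the last one uses \eqref{nil}. The bounce action follows from \eqref{bounce}.}
\label{tab:scalings}
\end{table}

\subsection{Skew-whiffed nilmanifold vacua}

The supersymmetric solutions in Section~2.1 of \cite{AGRS}, which generalise those of \cite{VH}, are also of the form \eqref{metric}--\eqref{flux}. They have unmagnetised sources with up to four orientations, and constant tensions. Their scalar potential depends on the four $h_\Lambda$ only through their squares. Reversing any of these fluxes therefore gives another vacuum with the same geometry. Of the sixteen sign choices, eight have $q_0q_1q_2q_3>0$ and decay with the ratio \eqref{root2}.

Supersymmetry requires the part of $F$ along $dz$ to be proportional to $\mathrm{Im}\,e^{\mathrm{i}J}$ \cite{VH}, so that $q_0q_1q_2q_3<0$.\footnote{The sign of $F_{(7)}$ is defined differently in different papers. Independently of conventions, exactly one member of each pair of vacua related by $F_{(7)}\to-F_{(7)}$ has the superextremal wall.} The skew-whiffed partner, obtained by $F_{(7)}\to-F_{(7)}$, is thus always unstable. This is so even though reversing the same sign in the superpotential provides it with a fake superpotential, as in \cite{AMVW}. That function only involves the radii and the dilaton. It does not constrain our wall, which also carries D$3$ and D$7$ charge.

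When the solvmanifold degenerates to a nilmanifold, one component of $\chi$ is no longer fixed by the tadpole. Let it scale as $N^c$, with flux quanta $\oint h_i\sim N^{a/3}$ and $\oint h_0\sim N^b$. The scalings derived in \cite{AGRS} are then
\begin{equation}
g_s^2\sim N^{b-a-c}\ ,\qquad L_7\sim N^{\frac{a+b-c}{4}}\ ,\qquad\frac{L_7}{L}\sim N^{-\frac c2}\ ,
\end{equation}
and each torus has sides of order $N^{(b-a/3\pm c)/4}$. Hence $\varepsilon\sim N^{(b-a)/2}$. In the window $c>0$ and $a/3+c<b<a$, the coupling is weak and the wall is a probe. Moreover, all seven radii are large in string units and small compared with $L$. An example is
\begin{equation}
\label{nil}
a=6\ ,\qquad b=4\ ,\qquad c=1\ ,
\end{equation}
which gives the last row of Table~\ref{tab:scalings}.

\section{Conclusions}
\label{sec:conclusions}

We have exhibited superextremal probe walls in eleven of the twelve families of AdS$_3$ vacua of \cite{AGMS} with stabilised closed-string moduli. In nine families the ratio of charge to tension is at least $4/3$. This bound follows from the field equations for any distribution of sources along the circle. The decay is parametrically controlled in the scale-separated regimes of Table~\ref{tab:scalings}, which include vacua with all internal radii much smaller than the AdS$_3$ radius. We have also found that \vac{10} is perturbatively unstable on an open subset of its Coulomb branch. Both mechanisms recalled in the introduction are therefore at work in that vacuum.

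Our results do not decide the fate of \vac{11}. Its open-string scalars respect the BF bound along the Coulomb branch, and its D-brane walls at fixed radius are at most extremal, with both bounds saturated. This is not a proof of stability. Walls that bend in the radial direction, bound states with the spacetime-filling branes, and closed-string Kaluza--Klein modes remain to be examined. So do the corrections that could tip an extremal wall either way, which also matter for \vac{32,33} at small $\alpha$. We have not considered the families of \cite{AGMS} with unstabilised moduli.

Finally, the sources were always smeared over the six-dimensional fibre, and we have not constructed solutions localised along the circle. What the sum rules show is that any regular solution of that kind with $q_0q_1q_2q_3\geq0$ is unstable.

\appendix

\section{A trigonometric inequality}
\label{app}

For $a_\Lambda\geq0$ and $\vartheta_i\in[0,\frac\pi2]$, let
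\begin{equation}
f=a_0\,s_1s_2s_3+a_1\,s_1c_2c_3+a_2\,c_1s_2c_3+a_3\,c_1c_2s_3\ .
\end{equation}
We show that
\begin{equation}
\label{ineq}
\max_\vartheta f\ \geq\ \tfrac23\Big(\sum_\Lambda a_\Lambda^2\Big)^{1/2}\ .
\end{equation}
This is a special case of a known bound on the overlap of a three-qubit state with product states \cite{CXZ}. The proof below uses the parametrisation by a cyclic quadrilateral of \cite{TPT}.

First, if four angles $\varphi_\Lambda\in[0,\frac\pi2]$ have sum at most $\pi$, then
\begin{equation}
\label{lemma}
\sum_\Lambda\sin^2\varphi_\Lambda\leq\tfrac94\ .
\end{equation}
To see this, increase the angles until their sum is $\pi$. The two smallest, $\varphi$ and $\varphi'$, add up to at most $\frac\pi2$. Merging them does not decrease the left-hand side, because
\begin{equation}
\sin^2(\varphi+\varphi')-\sin^2\varphi-\sin^2\varphi'=2\sin\varphi\,\sin\varphi'\cos(\varphi+\varphi')\geq0\ .
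\end{equation}
One is left with the three angles of a triangle, for which \eqref{lemma} is classical.

Let $M$ be the largest of the $a_\Lambda$. Each $a_\Lambda$ is the value of $f$ at a corner of the domain, so \eqref{ineq} holds if $M^2\geq\frac49\sum a_\Lambda^2$. Otherwise \eqref{lemma} implies $\sum\arcsin(a_\Lambda/M)>\pi$. By continuity there is then a $D>M$ such that the angles $\varphi_\Lambda=\arcsin(a_\Lambda/D)$ add up to $\pi$. Applying \eqref{lemma} again gives $D^2\geq\frac49\sum a_\Lambda^2$.

It remains to check that $f$ takes the value $D$. Set $C_\Lambda=\cos\varphi_\Lambda>0$ and $S_i=\sin(\varphi_0+\varphi_i)=\sin(\varphi_j+\varphi_k)$. Since the angles add up to $\pi$,
\begin{equation}
C_0C_i+C_jC_k=\tfrac12\big[\cos(\varphi_0-\varphi_i)+\cos(\varphi_j-\varphi_k)\big]=S_jS_k\ .
\end{equation}
We may therefore choose $s_i^2=C_jC_k/(S_jS_k)$ and $c_i^2=C_0C_i/(S_jS_k)$. This yields
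\begin{equation}
f=\frac{D}{S_1S_2S_3}\sum_\Lambda\sin\varphi_\Lambda\prod_{\Lambda'\neq\Lambda}C_{\Lambda'}=\frac{D\,S_1\,(C_2C_3+C_0C_1)}{S_1S_2S_3}=D\ ,
\end{equation}
which proves \eqref{ineq}.

\end{document}
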